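\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oo}{\Omega_{\mathrm{out}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Reverse Faber-Krahn inequalities for arbitrary annular domains]{Reverse Faber-Krahn inequalities for annular domains of arbitrary shape under Robin-Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau_1(\Omega)$ be the first eigenvalue of the Laplacian in $\Omega=\Omega_{\mathrm{out}}\setminus\overline K\subset\mathbb{R}^N$, with the Robin condition with parameter $h<0$ on $\partial K$ and the Neumann condition on $\partial\Omega_{\mathrm{out}}$. We assume nothing about the two boundaries except Lipschitz regularity. We prove that, for every $h<0$ and every prescribed ratio $|\Omega|/|K|$, a concentric spherical shell maximizes $\tau_1$. If both $|\Omega|$ and $|K|$ are prescribed, the concentric shell is the unique maximizer for $h\in[h_*,0)$, and the threshold $h_*$ is optimal up to the factor $2^{1/N}$. This answers a question of Anoop, Bobkov, and Dr\'abek, who treated spherical holes. We also show that, in every dimension, the ball maximizes the lowest exterior Robin eigenvalue among all obstacles with a given ratio of volume to perimeter. When the two boundary conditions are interchanged, we extend the shell inequality of Freitas and Krej\v{c}i\v{r}\'ik to nonconvex domains in every dimension. The main tool is a localized Steiner type inequality for nonconvex sets.
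\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In what follows, $N\ge2$, $B_r\subset\R^N$ is the open ball of radius $r$ centered at the origin, and $|E|$ and $P(E)$ are the volume and the perimeter of a set $E$. We work with sets of the following form:
\begin{enumerate}[label={$\mathbf{(A)}$}]
\item\label{A} $\Om=\Oo\setminus\overline K$, where $\Oo$ and $K$ are nonempty bounded open Lipschitz sets in $\R^N$ and $\overline K\subset\Oo$.
\end{enumerate}
None of these sets has to be connected. Denoting by $\nu$ the outward unit normal to $\partial\Om$, we study the problem
\begin{equation}\label{EP}\tag{$\mathcal{EP}$}
\left\{
\begin{aligned}
-\Delta u&=\tau u&&\text{in }\Om,\\
\partial_\nu u+hu&=0&&\text{on }\partial K,\\
\partial_\nu u&=0&&\text{on }\partial\Oo.
\end{aligned}
\right.
\end{equation}
Its first eigenvalue is
\begin{equation}\label{eq:tau}
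\tau_1(\Om)=\tau_1(\Om;h)=\min_{u\in H^1(\Om)\setminus\{0\}}
\frac{\int_\Om|\nabla u|^2\,dx+h\int_{\partial K}u^2\,dS}{\int_\Om u^2\,dx},
\end{equation}
and it is negative for $h<0$. We compare $\Om$ with the concentric shell
\[
A=B_\beta\setminus\overline{B_\alpha},\qquad |B_\alpha|=|K|,\qquad |A|=|\Om|,
\]
and ask whether the reverse Faber-Krahn inequality $\tau_1(\Om)\le\tau_1(A)$ holds. Let us recall what is known about this and the neighboring problems.

\begin{enumerate}[wide=12pt,itemsep=4pt]
\item If $K$ is a ball, the inequality holds for every $h$, as shown by \textsc{Anoop, Bobkov, \& Dr\'abek} \cite{ABD}. The first open problem in \cite[Section~5]{ABD} asks for an extension to other holes, with emphasis on $h<0$.
\item For $h>0$, inequalities of this type under other constraints on the hole go back to \textsc{Hersch} \cite{He}, see also \cite{ABGP,AK,DPP}. For $N\ge3$ they require convexity.
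\item For the exterior of an obstacle and $h<0$, \textsc{Krej\v{c}i\v{r}\'ik \& Lotoreichik} \cite{KL1,KL2} proved that the disk is the maximizer among simply connected planar obstacles of given area or perimeter. They showed that both statements fail for $N\ge3$, and found a substitute for convex obstacles under a curvature constraint.
\item Suppose instead that the Robin condition with $h<0$ is imposed on $\partial\Oo$ and the Neumann condition on $\partial K$. Then the shell with the same volume and outer perimeter has a larger first eigenvalue if $N=2$, by \textsc{Freitas \& Krej\v{c}i\v{r}\'ik} \cite{FK}, or if $\Oo$ is convex \cite{GKP,PPT}. For the purely Robin problem, \textsc{Zhao} \cite{Z} recently proved that the ball is the maximizer among all Lipschitz sets of given perimeter.
\end{enumerate}

The shell inequalities above rest on the method of parallel sets of \textsc{Payne \& Weinberger} \cite{PW}, or on the spherical shape of the hole. For $N\ge3$, the area of a parallel surface is estimated by the Aleksandrov-Fenchel inequalities, which is why convexity is assumed. The aim of this article is to remove all assumptions on the shape when $h<0$.

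To state the main result, put
\[
\gamma(h)=\tau_1(A;h)/h^2,\qquad h<0.
\]
By Lemma~\ref{lem:gamma} below, $\gamma$ has exactly one critical point $h_*<0$, which is its maximum point. We write $\gamma(h_*)=-c_*$. The numbers $c_*\in(0,1)$ and $\alpha h_*$ depend only on $N$ and $|\Om|/|K|$, and
\begin{equation}\label{eq:hstar}
|h_*|\ge\Big(2\alpha^{N-1}\int_\alpha^\beta\rho^{1-N}\,d\rho\Big)^{-1}>\frac{N-2}{2\alpha}.
\end{equation}
We also need the Cheeger radius
\[
r_K=\max\big\{N|F|/P(F):\ F\subset K,\ |F|>0\big\}.
\]
By the isoperimetric inequality, $N|K|/P(K)\le r_K\le\alpha$, and $r_K=\alpha$ only if $K$ is a ball.

\begin{theorem}[Holes of arbitrary shape]\label{thm:hole}
Let $h<0$ and let $\Om$ satisfy \ref{A}. Then there exists $r\in(0,r_K]$ such that
\begin{equation}\label{eq:main}
\tau_1(\Om)\le\tau_1\big(\tfrac r\alpha A\big)=h^2\,\gamma\big(\tfrac r\alpha h\big).
\end{equation}
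In particular, the following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item If $h_*\le h<0$, then $\tau_1(\Om)\le\tau_1(A)$, with equality only if $\Om$ is a translate of $A$.
\item For every $h<0$, we have $\tau_1(\Om)\le-c_*h^2$.
\end{enumerate}
\end{theorem}

The shell $(h_*/h)A$ gives equality in (ii). Hence, for every $h<0$, a concentric shell maximizes $\tau_1$ among all sets \ref{A} with a given ratio $|\Om|/|K|$. A restriction on $h$ in (i) is necessary. As we show in Section~\ref{sec:counter}, the inequality $\tau_1(\Om)\le\tau_1(A)$ fails in general for $h\le2^{1/N}h_*$, where it pays to split the hole, and also for small $h>0$.

The proof has two further consequences. Let $\lambda^{\mathrm{ext}}(K)$ be the infimum of the quotient in \eqref{eq:tau} with $\Om=\R^N\setminus\overline K$, that is, the bottom of the spectrum of the exterior Robin Laplacian.

\begin{corollary}[Exterior domains]\label{cor:ext}
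Let $h<0$ and let $K$ be a nonempty bounded open Lipschitz set. Then
\[
\lambda^{\mathrm{ext}}(K)\le\lambda^{\mathrm{ext}}(B_r)\quad\text{for every }r\in(0,r_K].
\]
In particular, the ball maximizes $\lambda^{\mathrm{ext}}$ among all obstacles with a given Cheeger constant, and among all obstacles with a given ratio $|K|/P(K)$.
\end{corollary}

Let $\lambda_1(\Om)$ be the first eigenvalue with the Robin condition on the whole of $\partial\Om$. For holes in a ball, no threshold appears.

\begin{corollary}\label{cor:RR}
Let $h<0$, and let $\Om$ satisfy \ref{A} with $\Oo=B_\beta$. Then $\lambda_1(\Om)\le\lambda_1(A)$.
\end{corollary}

Our second result concerns the interchanged boundary conditions. Let $\widetilde\tau_1(\Om)$ be defined by \eqref{eq:tau} with $\partial\Oo$ in place of $\partial K$. Here we allow $K=\emptyset$, in which case $\widetilde\tau_1(\Om)=\lambda_1(\Om)$. Put
\[
P^*(\Oo)=\inf\{P(E):\ E\supset\Oo,\ E\text{ is bounded}\}.
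\]
If $\Oo$ is convex, then $P^*(\Oo)=P(\Oo)$.

\begin{theorem}[Outer boundaries of arbitrary shape]\label{thm:out}
Let $h<0$ and let $\Om$ satisfy \ref{A}, with $K$ possibly empty. Define $R>b\ge0$ by $P(B_R)=P^*(\Oo)$ and $|B_R\setminus B_b|=|\Om|$. Then
\[
\widetilde\tau_1(\Om)\le\widetilde\tau_1(B_R\setminus\overline{B_b}),
\]
where the shell is understood as $B_R$ if $b=0$.
\end{theorem}

Thus, in every dimension and for every $h<0$, the maximization of $\widetilde\tau_1$ at fixed volume reduces to balls and concentric shells. As a by-product, we get an explicit range in which the conjecture of \textsc{Bareket} \cite{Ba} holds for all Lipschitz sets. The existence of such a range was conjectured in \cite{AFK}. It was proved for planar domains in \cite{FK}, with the sharp range found in \cite{DSZ}, and for convex domains in \cite{GKP}.

\begin{corollary}\label{cor:bareket}
Let $\Om$ be a bounded open Lipschitz set with $|\Om|=|B_1|$. If $h<0$ and $|h|+h^2/N\le\log N$, then $\lambda_1(\Om)\le\lambda_1(B_1)$, with equality only for balls.
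\end{corollary}

Let us describe the method. We exhaust the hole by the nested minimizers of $P(F)-\mu|F|$ over $F\subset K$, that is, by the sublevel sets of its variational mean curvature \cite{ACC,BGT}. To the minimizer with $\mu=N/r$ we attach the radial profile of a spherical hole of radius $r$, and the trial function is the maximum of all these profiles. Its energy is controlled by Proposition~\ref{prop:steiner}, which bounds the growth of parallel sets of each minimizer by that of a ball, locally and without convexity.

To prove this proposition, we add one dimension. As in \textsc{Giusti} \cite{Gi}, we place a graph of controlled mean curvature over the set. We then use the touching argument of the Aleksandrov-Bakelman-Pucci method \cite{Ca} and the Jacobian bound of \textsc{Heintze \& Karcher} \cite{HK}. The completion of the square in \eqref{eq:square} and the use of a least-perimeter hull in Theorem~\ref{thm:out} are ideas of \cite{Z}. Theorem~\ref{thm:out} and Corollary~\ref{cor:bareket} use one result of that preprint, stated in Section~\ref{sec:proofout}. From it alone, Theorem~\ref{thm:out} follows at once when $\Oo$ coincides with its hull. The other results do not depend on \cite{Z}.

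The article is organized as follows. Section~\ref{sec:shells} collects the radial facts, whose proofs are given in Appendix~\ref{sec:app}. Section~\ref{sec:trial} contains the estimate of parallel sets and the construction of trial functions. The main results are proved in Section~\ref{sec:proofs}. Counterexamples are given in Section~\ref{sec:counter}, and open questions in Section~\ref{sec:final}.

\section{Spectrum of spherical shells}\label{sec:shells}

Fix $\sigma=-h>0$ and $k>0$. For $r>0$, consider
\begin{equation}\label{eq:ode}
f''+\frac{N-1}{r+t}f'=k^2f\quad(t>0),\qquad f'(0)=-\sigma f(0),\qquad f(0)>0.
\end{equation}
We call $r$ \emph{admissible} for $(\sigma,k)$ if there exists $D=D_r>0$ such that $f>0$ on $[0,D]$ and $f'(D)=0$. In this case we denote by $f_r$ the solution normalized by $f_r(D)=1$ and continued by $1$ on $[D,+\infty]$. We set
\[
a(r)=f_r(0),\qquad m(r)=\Big(1+\frac{D_r}r\Big)^N-1,\qquad
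S(r)=\frac2r\int_0^{D_r}(f_r')^2\Big(1+\frac tr\Big)^{N-1}dt .
\]
Thus $m(r)$ is the ratio of the volume of the shell $B_{r+D_r}\setminus\overline{B_r}$ to that of its hole.

\begin{lemma}\label{lem:profile}
Let $r$ be admissible.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $f_r'<0$ on $[0,D_r)$. Every $r'<r$ is admissible, and $f_{r'}\le f_r$. The function $m$ is continuous on $(0,r]$, and $m(r')\to+\infty$ as $r'\to0$.
\item The following identity holds:
\begin{equation}\label{eq:poh}
\Big(k^2-\sigma^2+\frac{N\sigma}r\Big)a(r)^2=k^2+k^2m(r)+S(r).
\end{equation}
\item For $\rho>r$, the numbers $\tau_1(B_\rho\setminus\overline{B_r})+k^2$ and $\rho-r-D_r$ have the same sign.
\end{enumerate}
If $r$ is not admissible for $(\sigma,k)$, then for every $D>0$ there exists $\sigma'\in(0,\sigma)$ such that $r$ is admissible for $(\sigma',k)$ and $D_r=D$.
\end{lemma}

The second lemma describes the function $\gamma$ of a fixed shell.

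\begin{lemma}\label{lem:gamma}
There exists $h_*<0$ such that $\gamma$ is strictly increasing on $(-\infty,h_*]$ and strictly decreasing on $[h_*,0)$, and $h_*$ is the only critical point of $\gamma$. Moreover, $\gamma>-1$ on $(-\infty,h_*]$, and \eqref{eq:hstar} holds.
\end{lemma}

\section{Parallel sets and trial functions}\label{sec:trial}

We use standard facts on sets of finite perimeter \cite{Ma}, in particular the coarea formula and the submodularity
\[
P(E\cap F)+P(E\cup F)\le P(E)+P(F).
\]
For $G\subset\R^N$ and $t>0$, we write $G^t=\{x:\dist(x,G)<t\}$, and $G^0=G$.

\subsection{A localized Steiner inequality}

Let $F$ be a Borel set such that $|F|>0$, $P(F)<\infty$, and either $F$ or its complement is bounded. We call $F$ \emph{$r$-thick} if
\begin{equation}\label{eq:thick}
P(F)\le P(G)+\frac Nr|F\setminus G|\qquad\text{whenever }G\subset F\text{ and }F\setminus G\text{ is bounded}.
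\end{equation}
For instance, a ball of radius $r$ is $r$-thick. Let $\widehat F$ be the closed set of points all of whose neighborhoods meet $F$ in a set of positive measure.

\begin{proposition}\label{prop:steiner}
Let $F$ be $r$-thick. Then $F=\widehat F$ up to a null set. If $F$ is replaced by $\widehat F$, then, for every Borel set $G$ and all $t\ge0$, $\delta>0$,
\begin{equation}\label{eq:steiner}
|F^{t+\delta}\setminus G^\delta|\le\Big(1+\frac\delta{r+t}\Big)^N|F^t\setminus G|.
\end{equation}
\end{proposition}

\begin{proof}
Almost every point of $F$ lies in $\widehat F$, so we may assume $F\subset\widehat F$. Within the proof, $F^t$ means $\widehat F^{\,t}$ for $t>0$, and $F^0=F$. Put $\mu=N/r$ and $\ell=t+\delta$. Let $R_0$ be so large that $B_{R_0}$ compactly contains $F$ or its complement.

\textbf{Step 1. A functional form of thickness.}
Let $\zeta\ge0$ be Lipschitz with compact support, and let $\zeta_0=\max\zeta$. Apply \eqref{eq:thick} to $G=F\cap\{\zeta<\lambda\}$ and integrate over $\lambda\in(0,\zeta_0)$. By the coarea formula for the function $(\zeta_0-\zeta)\mathbf 1_F$, we get
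\begin{equation}\label{eq:func}
\int_{\partial^*F}\zeta\,dS\le\int_F\big(|\nabla\zeta|+\mu\zeta\big)\,dx .
\end{equation}
Fix $0<\eta<\min\{1,1/\ell\}$ and put $\theta=\big(1-\eta^3e^{\mu\dist(x,B_{R_0})}\big)_+$, so that $|\nabla\theta|+\mu\theta\le\mu$. Let $Q$ be a cube containing $B_{1/\eta}$ and the support of $\theta$. Applying \eqref{eq:func} to $\theta\zeta$, we obtain, for every Lipschitz $\zeta$ with values in $[0,1]$,
\begin{equation}\label{eq:func2}
\int_{\partial^*F}\zeta\,dS\le\int_{F\cap Q}\big(|\nabla\zeta|+\mu\zeta\big)\,dx+\eta^3P(F).
\end{equation}

\textbf{Step 2. A graph over $F$.}
We regard $Q$ as a flat torus. This adds nothing to the boundary of $F\cap Q$. Choose, in this order, a number $M\ge((\mu+2)|Q|+1)/\eta$, a smooth periodic function $\chi$ with values in $[0,1]$ and $\|\chi-\mathbf 1_F\|_{L^1(Q)}\le\eta^3/M$, and a number $0<\varepsilon\le\min\{\eta^2,\eta^3/|Q|\}$. Let $y$ be the periodic solution of
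\begin{equation}\label{eq:cap}
\dv W=y-M(1-\chi),\qquad W=\frac{\nabla y}{\sqrt{\varepsilon^2+|\nabla y|^2}} .
\end{equation}
The maximum principle gives $0\le y\le M$, and comparison of $y$ with its translates gives $|\nabla y|\le M\max|\nabla\chi|$. With these a priori bounds the equation is uniformly elliptic, so a smooth solution exists by the standard theory \cite{GT}. Note that
\begin{equation}\label{eq:W}
|W|<1,\qquad\dv W\le y .
\end{equation}

We claim that the set $L=Q\cap\{y<\mu+2\eta\}$ is close to $F$. Take $\zeta=\min\{(y-\mu)_+,1\}$, and observe that $|\nabla\zeta|-W\cdot\nabla\zeta\le\varepsilon$. The Gauss-Green formula on the torus and \eqref{eq:func2} give
\[
\int_{F\cap Q}\zeta\dv W\,dx\le\int_{\partial^*F}\zeta\,dS-\int_{F\cap Q}W\cdot\nabla\zeta\,dx
\le\mu\int_{F\cap Q}\zeta\,dx+\eta^3\big(1+P(F)\big).
\]
By \eqref{eq:cap}, it follows that $\int_{F\cap Q}(y-\mu)\zeta\,dx\le(2+P(F))\eta^3$. Hence
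\begin{equation}\label{eq:low}
|F\cap Q\cap\{y\ge\mu+\eta\}|\le(2+P(F))\,\eta .
\end{equation}
Integrating \eqref{eq:cap} over $Q$, we find
\[
(M-\mu-2)|L|\le\int_Q(M-y)\,dx=M\int_Q\chi\,dx\le M|F\cap Q|+1 .
\]
Thus $|L|\le|F\cap Q|+\eta$. Together with \eqref{eq:low}, this yields
\begin{equation}\label{eq:L}
|L\setminus F|\le(3+P(F))\,\eta .
\end{equation}

\textbf{Step 3. Touching balls.}
Put $v=y/\varepsilon$ and $T_s(x)=x+sW(x)$. Since $W=\nabla v/\sqrt{1+|\nabla v|^2}$, the ball of radius $s$ in $\R^{N+1}$ that is tangent from below to the graph of $v$ at $(x,v(x))$ has its center over $T_s(x)$. Let $C$ be the set of those $x\in L$ for which this ball, with $s=\ell$, lies below the graph.

Let $Z$ be the set of points $z$ such that the ball $\{|x-z|<\ell\}$ is contained in $Q$ and meets $\{y<\mu+\eta\}$. For $z\in Z$, minimize $v(x)-\sqrt{\ell^2-|x-z|^2}$ over $|x-z|\le\ell$. Since $v$ is Lipschitz, the minimum is attained at an interior point $x$. At this point $z=T_\ell(x)$ and $y(x)<\mu+\eta+\varepsilon\ell<\mu+2\eta$. Therefore
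\[
Z\subset T_\ell(C).
\]

The map $T_t$ is injective on $C$. This is clear for $t=0$. For $0<t<\ell$ and $x\in C$, the tangent ball of radius $t$ lies inside that of radius $\ell$, so it touches the graph only at $(x,v(x))$. It is also the highest ball of radius $t$ below the graph with center over $T_t(x)$. Hence $T_t(x)$ determines $x$.

\textbf{Step 4. Jacobians.}
The eigenvalues $\kappa_1,\dots,\kappa_N$ of $DW$ are the principal curvatures of the graph. On $C$ we have $\kappa_i\ge-1/\ell$, and \eqref{eq:W} gives $\sum_i\kappa_i\le N/r'$, where $r'=N/(\mu+2\eta)$. Let $J_s=\prod_i(1+s\kappa_i)$ be the Jacobian of $T_s$. The function $\kappa\mapsto\kappa/(1+t\kappa)$ is increasing and concave where $1+t\kappa>0$. By the arithmetic-geometric mean inequality and Jensen's inequality, on $C$ we have
\begin{equation}\label{eq:jac}
\frac{J_\ell}{J_t}=\prod_{i=1}^N\Big(1+\frac{\delta\kappa_i}{1+t\kappa_i}\Big)\le\Big(1+\frac\delta{r'+t}\Big)^N,
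\qquad J_\ell\le\Big(1+\frac\ell{r'}\Big)^N .
\end{equation}
Put $C'=\{x\in C:T_\ell(x)\notin G^\delta\}$. Since $|W|<1$, we have $T_t(C'\cap F)\subset F^t\setminus G$. The area formula, the injectivity of $T_t$, and \eqref{eq:jac} give
\[
|Z\setminus G^\delta|\le\int_{C'}J_\ell\,dx\le\Big(1+\frac\delta{r'+t}\Big)^N|F^t\setminus G|+\Big(1+\frac\ell{r'}\Big)^N|L\setminus F| .
\]
Let $\eta\to0$ along a sequence. If $z\in F^\ell$, then $F\cap\{|x-z|<\ell\}$ has positive measure, so $z\in Z$ for all small $\eta$ by \eqref{eq:low}. Now Fatou's lemma and \eqref{eq:L} give \eqref{eq:steiner}.

Finally, take $t=0$ and $G=\R^N\setminus B_\rho$ in \eqref{eq:steiner}, and let $\delta\to0$. We get $|\widehat F\cap B_\rho|\le|F\cap B_\rho|$ for every $\rho$, so $|\widehat F\setminus F|=0$.
\end{proof}

From now on, thick sets are taken to be closed by means of Proposition~\ref{prop:steiner}.

\subsection{The cost of adding one profile}

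For a Lipschitz function $u\ge1$, put
\[
e(u)=|\nabla u|^2+k^2(u^2-1)\ge0 .
\]

\begin{lemma}\label{lem:step}
Let $r$ be admissible, let $F$ be $r$-thick, and put $\varphi=f_r(\dist(\cdot,F))$. Let $G$ be a closed, possibly empty, set. Let $u$ be a Lipschitz function such that $u\ge f_r(\dist(\cdot,G))$ in $\R^N$ and $u\ge\varphi$ outside a bounded set. Then
\[
\int_{\R^N}\big[e(\max\{u,\varphi\})-e(u)\big]dx\le\sigma^2a(r)^2\,\big|F\cap\{u<a(r)\}\big|+S(r)\,|F\setminus G| .
\]
\end{lemma}

\begin{proof}
Write $f=f_r$, $a=a(r)$, and $\psi=\min\{u,\varphi\}$. The integrand equals $e(\varphi)-e(\psi)$ almost everywhere, and $\varphi$ and $\psi$ are equal to the same constant outside a bounded set. For $\lambda\in[1,a]$, define $t=t(\lambda)\in[0,D_r]$ by $f(t)=\lambda$, and put
\[
q(\lambda)=-f'(t),\qquad\Phi(\lambda)=2\int_1^\lambda q,\qquad\Psi(\lambda)=q(\lambda)^2-k^2(\lambda^2-1).
\]
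By \eqref{eq:ode}, we have $\Psi'(\lambda)=2(N-1)q(\lambda)/(r+t)$. Every Lipschitz function $w$ with values in $[1,a]$ satisfies
\[
e(w)=|\nabla\Phi(w)|-\Psi(w)+\big(|\nabla w|-q(w)\big)^2 .
\]
For $w=\varphi$, the last square vanishes a.e.\ outside $F$ and equals $\sigma^2a^2$ a.e.\ in $F$. For $w=\psi$, it equals $\sigma^2a^2$ a.e.\ in $F\cap\{u\ge a\}$. Hence
\begin{equation}\label{eq:step1}
e(\varphi)-e(\psi)\le|\nabla\Phi(\varphi)|-|\nabla\Phi(\psi)|-\Psi(\varphi)+\Psi(\psi)+\sigma^2a^2\,\mathbf 1_{F\cap\{u<a\}} .
\end{equation}
Put $V(\lambda)=|\{\varphi>\lambda\}\setminus\{\psi>\lambda\}|$. Then
\begin{equation}\label{eq:step2}
\int_{\R^N}\big[\Psi(\varphi)-\Psi(\psi)\big]dx=\int_1^a\frac{2(N-1)q}{r+t}\,V\,d\lambda .
\end{equation}

To estimate the gradient terms, let $w_\delta(x)=\sup_{|z-x|<\delta}w(z)$, so that $\{w_\delta>\lambda\}=\{w>\lambda\}^\delta$. Since $\{\varphi>\lambda\}=F^t$, Proposition~\ref{prop:steiner} applied with the set $\{\psi>\lambda\}$ gives
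\[
\big|\{\varphi_\delta>\lambda\}\setminus\{\psi_\delta>\lambda\}\big|-V(\lambda)\le\Big[\Big(1+\frac\delta{r+t}\Big)^N-1\Big]V(\lambda).
\]
Multiply by $\Phi'(\lambda)/\delta$ and integrate over $(1,a)$. The left-hand side becomes
\[
\int_{\R^N}\Big[\frac{\Phi(\varphi_\delta)-\Phi(\varphi)}\delta-\frac{\Phi(\psi_\delta)-\Phi(\psi)}\delta\Big]dx .
\]
Letting $\delta\to0$ and using Rademacher's theorem and dominated convergence, we obtain
\begin{equation}\label{eq:step3}
\int_{\R^N}\big[|\nabla\Phi(\varphi)|-|\nabla\Phi(\psi)|\big]dx\le\int_1^a\frac{2Nq}{r+t}\,V\,d\lambda .
\end{equation}

Finally, $\{u>\lambda\}\supset G^t$, so another application of Proposition~\ref{prop:steiner} gives
\[
V(\lambda)\le|F^t\setminus G^t|\le(1+t/r)^N|F\setminus G| .
\]
Therefore $\int_1^a2qV(r+t)^{-1}d\lambda\le S(r)|F\setminus G|$, and the lemma follows from \eqref{eq:step1}--\eqref{eq:step3}.
\end{proof}

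\subsection{The trial function}

We treat the two boundaries together. Let $X$ be the set on whose boundary the Robin condition acts. We consider two cases.

\begin{enumerate}[label={\rm(\Roman*)},itemsep=3pt]
\item $X=K$, and $r_K$ is admissible. We put $X_0=\emptyset$, $\mu_0=N/r_K$, $u_0=1$, and $a_0=a(r_K)$.
\item $X=\R^N\setminus\overline{\Oo}$, and every $r>0$ is admissible. We are given a bounded open set $\Om^*\supset\Oo$ with $P(\Om^*)=P^*(\Oo)$, and a nonincreasing Lipschitz function $f_0$ with $f_0\ge f_r$ for all $r>0$. We put $X_0=\R^N\setminus\Om^*$, $\mu_0=0$, $u_0=f_0(\dist(\cdot,X_0))$, and $a_0=f_0(0)$.
\end{enumerate}
Inclusions of sets are understood up to null sets. Fix $\eta>0$ and put $\mu_j=\mu_0+j\eta$ and $r_j=N/\mu_j$ for $j\ge1$. Let $X_j$ be a minimizer of
\begin{equation}\label{eq:min}
P(F)+\mu_j|X\setminus F|\qquad\text{over all }F\text{ with }X_0\subset F\subset X .
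\end{equation}
It exists since $X\setminus X_0$ is bounded. In both cases $X_0$ is a minimizer for $j=0$. The sets $X_j$ are nested, because
\[
\mu_{j-1}|X_{j-1}\setminus X_j|\ge P(X_{j-1})-P(X_{j-1}\cap X_j)\ge P(X_{j-1}\cup X_j)-P(X_j)\ge\mu_j|X_{j-1}\setminus X_j| .
\]

For $j\ge1$, the set $X_j$ is $r_j$-thick. It has positive measure, in case (I) because $\mu_j>N/r_K$. If $G\subset X_j$ and $X_j\setminus G$ is bounded, then $P(G\cap X_0)\ge P(X_0)$, and so $P(G\cup X_0)\le P(G)$. Comparing $X_j$ with $G\cup X_0$ in \eqref{eq:min} gives \eqref{eq:thick}.

Define
\[
\LL(u)=\int_{\R^N\setminus X}e(u)\,dx-\sigma\int_{\partial X}u^2\,dS,\qquad
\LL_0=\int_{\R^N\setminus X_0}e(u_0)\,dx-\sigma a_0^2P(X_0).
\]
In case (I) we have $\LL_0=0$.

\begin{proposition}\label{prop:trial}
Let $J\ge1$, and let $u$ be the maximum of $u_0$ and the functions $f_{r_j}(\dist(\cdot,X_j))$, $1\le j\le J$. Then
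\[
\LL(u)\le\LL_0-k^2\sum_{j=1}^Jm(r_j)\,|X_j\setminus X_{j-1}|-\sigma(\mu_J-\sigma)\,|X\setminus X_J|+\sigma\eta a_0^2\,|X\setminus X_0| .
\]
\end{proposition}

\begin{proof}
Write $a_j=a(r_j)$ and $Y_j=X_j\setminus X_{j-1}$, and let $u_j=\max\{u_{j-1},f_{r_j}(\dist(\cdot,X_j))\}$, so that $u=u_J$. By Lemma~\ref{lem:profile}~(i), the profiles $f_{r_j}$ decrease with $j$. In particular, $1\le u\le a_0$, and $u=a_0$ on $X_0$.

\textbf{Step 1. The energy.}
Put $L_j=X_j\cap\{u_{j-1}<a_j\}$. Then $L_j\subset Y_j$, and $u=a_j$ on $L_j$. Lemma~\ref{lem:step} applies to $u_{j-1}$ with $F=X_j$ and $G=X_{j-1}$. Summing over $j$, we get
\begin{equation}\label{eq:energy}
\int_{\R^N\setminus X_0}e(u)\,dx\le\int_{\R^N\setminus X_0}e(u_0)\,dx+\sum_{j=1}^J\big(\sigma^2a_j^2|L_j|+S(r_j)|Y_j|\big).
\end{equation}

\textbf{Step 2. The boundary term.}
Put $X_{J+1}=X$ (only within this proof), and let $\mu(x)=\mu_{j-1}$ on $X_j\setminus X_{j-1}$ for $1\le j\le J+1$. If $X_0\subset E\subset X$, then submodularity and the minimality of $X_{j-1}$ give
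\[
P(E\cap X_j)-P(E\cap X_{j-1})\ge P\big((E\cap X_j)\cup X_{j-1}\big)-P(X_{j-1})\ge\mu_{j-1}\big|E\cap(X_j\setminus X_{j-1})\big| .
\]
Summing, we obtain $P(E)\ge P(X_0)+\int_{E\setminus X_0}\mu\,dx$. Take $E=X\cap\{u^2>\lambda\}$ and integrate over $\lambda\in(0,a_0^2)$. The coarea formula for $u^2\mathbf 1_X$ yields
\begin{equation}\label{eq:boundary}
\int_{\partial X}u^2\,dS\ge a_0^2P(X_0)+\int_{X\setminus X_0}\big(\mu u^2-2u|\nabla u|\big)\,dx .
\end{equation}

\textbf{Step 3. Conclusion.}
By \eqref{eq:boundary},
\[
\LL(u)\le\int_{\R^N\setminus X_0}e(u)\,dx-\sigma a_0^2P(X_0)-\int_{X\setminus X_0}I\,dx,
\]
where
\begin{equation}\label{eq:square}
I=e(u)-2\sigma u|\nabla u|+\sigma\mu u^2=\big(|\nabla u|-\sigma u\big)^2+(k^2-\sigma^2+\sigma\mu)u^2-k^2 .
\end{equation}
By \eqref{eq:poh}, we have $k^2-\sigma^2+\sigma\mu_j>0$ for $j\ge1$. On $Y_j$ we have $a_j\le u\le a_0$ and $\mu=\mu_j-\eta$, while $\nabla u=0$ a.e.\ on $L_j$. Using \eqref{eq:poh} again, we get
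\[
I\ge\sigma^2a_j^2\,\mathbf 1_{L_j}+k^2m(r_j)+S(r_j)-\sigma\eta a_0^2\qquad\text{a.e.\ on }Y_j .
\]
On $X\setminus X_J$ we use $u\ge1$ to get $I\ge\sigma(\mu_J-\sigma)$. Adding these bounds to \eqref{eq:energy}, the terms with $|L_j|$ and $S(r_j)$ cancel, and the proposition follows.
\end{proof}

For $X=K$, let $\EE(\sigma,k)$ be the infimum of $\LL(u)$ over all Lipschitz functions $u\ge1$ that equal $1$ outside a bounded set.

\begin{corollary}\label{cor:E}
If $r_K$ is not admissible for $(\sigma,k)$, then $\EE(\sigma,k)=-\infty$. If it is admissible, then
\[
\EE(\sigma,k)\le-k^2|K|\min_{0<r\le r_K}m(r).
\]
\end{corollary}

\begin{proof}
Let $r_K$ be admissible. The minimum exists by Lemma~\ref{lem:profile}~(i). In Proposition~\ref{prop:trial}, take $J$ so large that $\sigma(\mu_J-\sigma)\ge k^2\min m$, and let $\eta\to0$. This gives the stated bound.

Moreover, $P(X_1)\le\mu_1|X_1|$, so $|X_1|\ge|B_{r_1}|$ by the isoperimetric inequality. Keeping only the term $j=1$ of the sum and letting $\eta\to0$, we also get
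\[
\EE(\sigma,k)\le-k^2\,|B_{r_K+D_{r_K}}\setminus B_{r_K}| .
\]
If $r_K$ is not admissible, we apply this bound with the parameters $\sigma'<\sigma$ from the last assertion of Lemma~\ref{lem:profile}. Since $\EE(\sigma,k)\le\EE(\sigma',k)$ and $D$ is arbitrary, $\EE(\sigma,k)=-\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:hole}}
Let $k^2=-\tau_1(\Om)$. For every Lipschitz $u\ge1$, the definition \eqref{eq:tau} and the inequality $e(u)\ge0$ give
\begin{equation}\label{eq:test}
0\le k^2|\Om|+\int_\Om e(u)\,dx-\sigma\int_{\partial K}u^2\,dS\le k^2|\Om|+\LL(u).
\end{equation}
By Corollary~\ref{cor:E}, the radius $r_K$ is admissible, and there exists $r\in(0,r_K]$ such that
\[
m(r)\le|\Om|/|K|=(\beta/\alpha)^N-1 .
\]
That is, $r+D_r\le r\beta/\alpha$. By Lemma~\ref{lem:profile}~(iii), we have $\tau_1(\frac r\alpha A)\ge-k^2$. This is the inequality in \eqref{eq:main}, and the equality there follows by scaling. Since $r\le\alpha$, the inequalities in (i) and (ii) follow from Lemma~\ref{lem:gamma}.

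Suppose that $h\ge h_*$ and $\tau_1(\Om)=\tau_1(A)$. The strict monotonicity of $\gamma$ gives $r=r_K=\alpha$. Hence $K=B_\alpha$ after a translation, and $\alpha+D_\alpha=\beta$. For $u=f_\alpha(\dist(\cdot,K))$, we have $\LL(u)=-k^2|A|$, so equality holds throughout \eqref{eq:test}. Since $e(u)>0$ in $A$, we conclude that $|A\setminus\Om|=0$. The two Lipschitz sets have equal volumes, and so $\Om=A$.
\qed

\subsection{Proof of Corollary~\ref{cor:ext}}
Let $k>0$ be such that $\lambda^{\mathrm{ext}}(K)\ge-k^2$, and let $0<\sigma'<\sigma$. For $u\ge1$ we have
\[
e(u)\ge|\nabla u|^2+k^2(u-1)^2,\qquad\sigma'u^2\le\sigma(u-1)^2+\frac{\sigma\sigma'}{\sigma-\sigma'} .
\]
Using $u-1$ as a trial function for $\lambda^{\mathrm{ext}}(K)$, we get $\EE(\sigma',k)>-\infty$. By Corollary~\ref{cor:E} and Lemma~\ref{lem:profile}~(i), every $r\le r_K$ is admissible for $(\sigma',k)$. By Lemma~\ref{lem:profile}~(iii), we have $\tau_1(B_\rho\setminus\overline{B_r};-\sigma')\ge-k^2$ for all large $\rho$.

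Functions with bounded support are dense in $H^1(\R^N\setminus\overline{B_r})$. Letting $\sigma'\to\sigma$ for each of them, we obtain $\lambda^{\mathrm{ext}}(B_r)\ge-k^2$. Since $\lambda^{\mathrm{ext}}(K)\le0$, the number $-k^2$ can be taken arbitrarily close to it, which completes the proof.
\qed

\subsection{Proof of Corollary~\ref{cor:RR}}
Let $k^2=-\lambda_1(A)$, and let $\phi(|x|)>0$ be the first eigenfunction. The function $\rho^{N-1}\phi'$ increases and changes sign at some $c\in(\alpha,\beta)$. We normalize $\phi(c)=1$. On $(c,\beta)$, the function $s=\phi'/\phi$ satisfies
\begin{equation}\label{eq:ricout}
s'=k^2-s^2-\frac{N-1}\rho\,s ,
\end{equation}
and $s(c)=0$. Hence $s<k$, and in particular $\sigma<k$.

The radius $\alpha$ is admissible, with $D_\alpha=c-\alpha$, and $\tau_1(B_c\setminus\overline{B_\alpha})=-k^2<-h^2$. By Lemma~\ref{lem:gamma} for this shell, $h$ lies in the interval where its function $\gamma$ decreases. By scaling and Lemma~\ref{lem:profile}~(iii), it follows that $m(r)\ge m(\alpha)$ for $r\le\alpha$. Thus Corollary~\ref{cor:E} gives $\EE(\sigma,k)\le-k^2|B_c\setminus B_\alpha|$.

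Let $u$ be a competitor for $\EE(\sigma,k)$. Put $\widetilde u(x)=\phi(\max\{|x|,c\})$ and $w=\max\{u,\widetilde u\}$. Since $e(w)\le e(u)+e(\widetilde u)$, we have
\[
\int_\Om\big(|\nabla w|^2+k^2w^2\big)dx-\sigma\int_{\partial\Om}w^2\,dS\le k^2|\Om|+\LL(u)-k^2|B_\beta\setminus B_c| .
\]
The infimum of the right-hand side over $u$ is nonpositive. Since $w\ge1$, we get $\lambda_1(\Om)\le-k^2$.
\qed

\subsection{Proof of Theorem~\ref{thm:out}}\label{sec:proofout}
We use the following fact. The strictly outward minimizing hull $\Om^*$ of $\Oo$ is a bounded open set containing $\Oo$, with $P(\Om^*)=P^*(\Oo)=P(B_R)$, see \cite{FM}. By \cite[Proposition~2.4]{Z}, it satisfies
\begin{equation}\label{eq:zhao}
P\big(\{x:\dist(x,\R^N\setminus\Om^*)>t\}\big)\le P(B_1)\,(R-t)_+^{N-1},\qquad t\ge0 .
\end{equation}

Let $k^2=-\widetilde\tau_1(B_R\setminus\overline{B_b})$, and let $\phi(|x|)$ be the first eigenfunction, with $\phi(b)=1$. It is increasing. Put $f_0(t)=\phi(\max\{R-t,b\})$. On $[0,R-b)$, the function $s_0=-f_0'/f_0$ solves
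\begin{equation}\label{eq:s0}
s_0'=s_0^2-k^2+\frac{N-1}{R-t}\,s_0,\qquad s_0(0)=\sigma ,
\end{equation}
and it vanishes at $R-b$. For a solution $f$ of \eqref{eq:ode}, the function $s=-f'/f$ solves the same problem with the coefficient $-(N-1)/(r+t)$ in the last term. Hence $s\le s_0$ as long as $s\ge0$. Therefore every $r>0$ is admissible and $f_r\le f_0$, so we are in case (II).

By the coarea formula and \eqref{eq:zhao},
\[
\LL_0\le\int_{B_R\setminus B_b}e(\phi)\,dx-\sigma\phi(R)^2P(B_R)=-k^2|\Om| .
\]
Take the function $u$ of Proposition~\ref{prop:trial}, with $J$ so large that $\mu_J\ge\sigma$. Then
\[
\int_\Om\big(|\nabla u|^2+k^2u^2\big)dx-\sigma\int_{\partial\Oo}u^2\,dS\le k^2|\Om|+\LL(u)\le\sigma\eta a_0^2\,|\Om^*| .
\]
Since $u\ge1$ and $\eta$ is arbitrary, we conclude that $\widetilde\tau_1(\Om)\le-k^2$.
\qed

\subsection{Proof of Corollary~\ref{cor:bareket}}
Let $k^2=-\lambda_1(B_1)$. If $\Om$ is not a ball, then $b>0$ in Theorem~\ref{thm:out}, by the isoperimetric inequality. So it suffices to show that $\widetilde\tau_1<-k^2$ for every shell of volume $|B_1|$ with inner radius $b>0$.

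For $b\ge0$, let $\phi(|x|)$ be the radial solution of $\Delta\phi=k^2\phi$ with $\phi(b)=1$ and $\phi'(b)=0$. The function $s=\phi'/\phi$ solves \eqref{eq:ricout} and increases from $0$ to $k$, with $s'>0$. Hence $s(R)=\sigma$ for a unique $R=R(b)$. This function of $b$ is continuous, and $R(0)=1$. Put $a=\phi(R)$ and $\Gamma=a^2s'(R)>0$. Linearizing \eqref{eq:ricout} with respect to $b>0$, we find
\[
R'(b)=\frac{k^2b^{N-1}}{\Gamma R^{N-1}},\qquad\big(R^N-b^N\big)'=Nb^{N-1}\Big(\frac{k^2}\Gamma-1\Big).
\]

The right-hand side of \eqref{eq:s0} decreases with $R$, so $a$ is largest for $b=0$. For $b=0$, integration of \eqref{eq:ricout} gives $s\le k^2\rho/N$ and $k^2/N\le\sigma+\sigma^2/N$. Thus, for all $b$,
\[
2\log a\le\sigma+\sigma^2/N\le\log N .
\]
The derivative of $\rho^N(k^2\phi^2-\phi'^2)-(N-1)\rho^{N-1}\phi\phi'$ equals $\rho^{N-1}(k^2\phi^2-\phi'^2)$. Integrating over $(b,R)$, we get
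\[
R^N\Gamma-k^2b^N<\frac{k^2a^2}N\big(R^N-b^N\big)\le k^2\big(R^N-b^N\big).
\]
Hence $\Gamma<k^2$, and $R(b)^N-b^N>1$ for $b>0$. Therefore $s<\sigma$ on the outer boundary of the shell with inner radius $b$ and volume $|B_1|$. Using $\phi$ as a trial function there, we obtain $\widetilde\tau_1<-k^2$.
\qed

\section{Counterexamples}\label{sec:counter}

\subsection{Strongly negative $h$}
Let $A_M$ be a union of $M\ge2$ translates of $M^{-1/N}A$ whose outer balls have disjoint closures. It has the same volume as $A$, and so do the holes. By scaling,
\[
\tau_1(A_M)=h^2\gamma(M^{-1/N}h).
\]
For $h=M^{1/N}h_*$, this equals $-c_*h^2$. Thus, for these values of $h$, Theorem~\ref{thm:hole}~(ii) is attained even when both volumes are prescribed.

If $h\le2^{1/N}h_*$, then $\tau_1(A_2)>\tau_1(A)$ by Lemma~\ref{lem:gamma}. To get a connected counterexample, join the two shells by a thin tube and decrease their outer radii slightly to restore the volume. The tube adds a nonnegative term to the numerator in \eqref{eq:tau} and enlarges the denominator. So the negative eigenvalue of the new domain is at least that of the two thinner shells, which still exceeds $\tau_1(A)$.

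\subsection{Positive $h$}
Let $\Om$ be connected. Then $\tau_1(\Om;h)=hP(K)/|\Om|+o(h)$ as $h\to0$. If $K$ is not a ball, then $P(K)>P(B_\alpha)$, and so $\tau_1(\Om)>\tau_1(A)$ for all small $h>0$. Thus, with the volume of the hole prescribed, the result of \cite{ABD} cannot be extended to any nonspherical hole for all $h>0$.

\section{Final comments and remarks}\label{sec:final}

\begin{enumerate}[label={\rm(\arabic*)}]
\item With both volumes prescribed, we do not know whether $A$ is the maximizer for $h\in(2^{1/N}h_*,h_*)$. It is natural to expect that, for every $h<0$, some finite union of concentric shells is a maximizer.
\item It is conjectured in \cite{AFK,FK} that $\lambda_1$ is maximized at fixed volume by a ball or a shell. Theorem~\ref{thm:out} proves the analogous statement for $\widetilde\tau_1$, and Corollary~\ref{cor:RR} proves it for $\lambda_1$ when the outer boundary is a sphere. We do not prove the conjecture in general.
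\item Our trial functions are positive, and they give no information on the higher eigenvalues studied in \cite{ABD}.
\end{enumerate}

\appendix
\section{}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
(i) The function $(r+t)^{N-1}f'$ increases while $f>0$, so $f_r'<0$ on $[0,D_r)$. The function $s=-f'/f$ solves
\[
s'=s^2-k^2-\frac{N-1}{r+t}\,s,\qquad s(0)=\sigma .
\]
The number $D_r$ is its first zero, and $f_r(t)=\exp\int_t^{D_r}s$ on $[0,D_r]$. For $s\ge0$, the right-hand side of the equation increases with $r$. By comparison, every $r'<r$ is admissible, and $f_{r'}\le f_r$. Since $s'(D_r)=-k^2\ne0$, the function $m$ is continuous. Integrating the identity $((r+t)^{N-1}s)'=(r+t)^{N-1}(s^2-k^2)$, we get $k^2m(r)\ge N\sigma/r$, which gives the limit.

(ii) With $\rho=r+t$, the equation \eqref{eq:ode} implies
\[
\big(\rho^N(k^2f^2-f'^2)-N\rho^{N-1}ff'\big)'=-2\rho^{N-1}f'^2 .
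\]
Integrating over $(0,D_r)$ and dividing by $r^N$, we obtain \eqref{eq:poh}.

(iii) The solution $f$ of \eqref{eq:ode} is positive on $[0,+\infty)$, and $f'(t)$ has the sign of $t-D_r$. Let $\phi>0$ be the first eigenfunction in $B_\rho\setminus\overline{B_r}$. Green's identity gives
\[
(\tau_1+k^2)\int_{B_\rho\setminus B_r}\phi\,f(|x|-r)\,dx=f'(\rho-r)\int_{\partial B_\rho}\phi\,dS ,
\]
and the claim follows.

For the last assertion, let $f$ solve the equation in \eqref{eq:ode} with $f(D)=1$ and $f'(D)=0$. Then $f>0$ on $[0,D]$. The number $\sigma'=-f'(0)/f(0)$ is positive, continuous in $D$, and tends to $0$ as $D\to0$. It never equals $\sigma$, since $r$ is not admissible. Hence $\sigma'<\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
For $k>0$, let $f(\rho)$ be the radial solution of $\Delta f=k^2f$ in $A$ with $f(\beta)=1$ and $f'(\beta)=0$. Put $y=-f'/(kf)$ and $\Sigma(k)=y(\alpha)$. Then $\tau_1(A;h)=-k^2$ for $h=-k\Sigma(k)$. This is a decreasing smooth bijection between $k>0$ and $h<0$, and $\gamma(h)=-\Sigma(k)^{-2}$. So it suffices to study $\Sigma$.

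We have
\[
y'=k(y^2-1)-\frac{N-1}\rho\,y,\qquad y(\beta)=0 .
\]
Differentiating with respect to $k$, we find that $z=\partial_ky$ satisfies
\begin{equation}\label{eq:z}
w(\rho)z(\rho)=\int_\rho^\beta w\,(1-y^2),\qquad w=\rho^{N-1}f^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:first}
f'(\rho)^2-k^2f(\rho)^2=-k^2+2(N-1)\int_\rho^\beta\frac{f'(x)^2}x\,dx
\end{equation}
is strictly decreasing in $\rho$. Hence $1-y^2$ changes sign at most once, from negative to positive. In particular, $\Sigma'(k)=z(\alpha)\le0$ implies $\Sigma(k)>1$.

Suppose that $\Sigma'(k)=0$. By \eqref{eq:z} and the sign of $1-y^2$, we have $z\ge0$ on $[\alpha,\beta]$. Therefore $\partial_k\log w=2\int_\rho^\beta(y+kz)$ is strictly decreasing in $\rho$. Since $w(1-y^2)$ has zero integral and changes sign from negative to positive, we get
\[
w(\alpha)\,\Sigma''(k)=\int_\alpha^\beta w\,(1-y^2)\,\partial_k\log w\,d\rho-2\int_\alpha^\beta wyz\,d\rho<0 .
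\]
Thus every critical point of $\Sigma$ is a nondegenerate maximum, and there is at most one.

A critical point exists. Indeed, $\Sigma(k)\to0$ as $k\to0$. The function $y$ cannot exceed the positive root of $k(y^2-1)=(N-1)y/\alpha$, so $\limsup_{k\to\infty}\Sigma(k)\le1$. On the other hand, $|f'(\rho)|\ge k^2(\beta-\rho)$, so \eqref{eq:first} gives $\Sigma(k)>1$ for large $k$. Hence $\Sigma$ is not monotone. This proves the assertions on the monotonicity of $\gamma$ and the bound $\gamma>-1$.

At the critical point, \eqref{eq:z} gives $\int_\alpha^\beta f'^2\rho^{N-1}d\rho=k^2\int_\alpha^\beta f^2\rho^{N-1}d\rho$. The sum of these two quantities equals $|h_*|\alpha^{N-1}f(\alpha)^2$. Since $\rho^{N-1}|f'|\le|h_*|\alpha^{N-1}f(\alpha)$, we obtain
\[
|h_*|\alpha^{N-1}f(\alpha)^2=2\int_\alpha^\beta f'^2\rho^{N-1}d\rho\le2h_*^2\alpha^{2N-2}f(\alpha)^2\int_\alpha^\beta\rho^{1-N}d\rho ,
\]
which gives \eqref{eq:hstar}.
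\end{proof}

\end{document}
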